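\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\od}{o_d(1)}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcT}{\mathcal T}

\begin{document}
\title{Tur\'an Problems and Enumeration for Constraint Networks}
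\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the subsets of $\{0,\dots,d-1\}^n$ that can be cut out by constraints on $k$ variables at a time. For $d=2$ this is the Bollob\'as--Brightwell--Leader problem on $k$-SAT functions, which was solved through a Tur\'an problem for mixed hypergraphs. We solve the corresponding Tur\'an problem, and find the count up to a factor $1+o(1)$, for every $k\ge2$ and every sufficiently large $d$.

For $k\ge3$ there are $(1+o(1))d^n2^{(d-1)^k\binom nk}$ such sets, and almost all of them have a safe symbol at every variable. For $k=2$ the Boolean picture breaks down. The count is larger by a factor $2^{(1/8+o(1))(\log_2n)^2}$, and in a typical set $(\frac14+o(1))\log_2n$ variables obey a three-symbol majority rule and have no safe symbol.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Erd\H os, Kleitman and Rothschild~\cite{EKR} proved that almost all triangle-free graphs are bipartite, so that the extremal example in Mantel's theorem also describes the typical one. In 2003, Bollob\'as, Brightwell and Leader~\cite{BBL} asked the corresponding question for satisfiability: how many Boolean functions can be written as $k$-SAT formulas, and what does a typical one look like? Their conjectured answer was confirmed for $k=2$ by Allen~\cite{Allen}, for $k=3$ by Ilinca and Kahn~\cite{IK}, for $k=4,5$ in~\cite{DMZ}, and finally for all $k$.

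\begin{theorem}[Balogh--Dong--Lidick\'y--Mani--Zhao~\cite{BDLMZ}]\label{thm.boolean}
Fix $k\ge2$. There are $(1+o(1))2^{n+\binom nk}$ $k$-SAT functions of $n$ variables. Almost all of them are unate, that is, monotone after negating some variables.
\end{theorem}

At the center of the proof is an extremal problem for \emph{mixed} hypergraphs, in which a $k$-set carries no edge, an undirected edge or a directed edge. These represent one, two and three choices for the clause on that $k$-set. One needs $\alpha+(\log_23)\beta\le1+o(1)$ for the densities $\alpha,\beta$ of undirected and directed edges. This application led Mani and Yu~\cite{MY} to a general theory of such inequalities for mixed graphs.

In this work we take the extremal problem, and the counting problem behind it, beyond the Boolean alphabet. Let $\Sigma=\{0,\dots,d-1\}$.

\begin{definition}
A \emph{$t$-pattern} assigns symbols from $\Sigma$ to $t$ of the variables $1,\dots,n$. A \emph{$k$-network} $R$ is a set of $k$-patterns, and $R_K\subseteq\Sigma^K$ is its part on the $k$-set $K$. A \emph{solution} of $R$ is an $x\in\Sigma^n$ all of whose $k$-subpatterns lie in $R$. Let $N_{k,d}(n)$ be the number of distinct solution sets of $k$-networks.
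\end{definition}

Following U.~Montanari~\cite{Mon}, call $R$ \emph{minimal} if each of its patterns extends to a solution. Every solution set belongs to exactly one minimal network, so $N_{k,d}(n)$ also counts minimal networks. These are basic objects of constraint satisfaction; see~\cite{Gottlob}. Theorem~\ref{thm.boolean} determines $N_{k,2}(n)$, and we know of no earlier asymptotic formula, even for the logarithm, when $d\ge3$.

The counterpart of unateness is familiar from the theory of Markov random fields, where it is the key hypothesis of the Hammersley--Clifford theorem (see~\cite{CM}).

\begin{definition}
A symbol $y$ is \emph{safe} for the variable $\ell$ if every solution remains a solution when $x_\ell$ is changed to $y$. A \emph{safe assignment} consists of a safe symbol for each variable.
\end{definition}

Fix $s\in\Sigma^n$, take all $k$-patterns that agree with $s$ somewhere, and add any set of the other $(d-1)^k\binom nk$ patterns. The result is a minimal network for which $s$ is safe. Our first result says that for $k\ge3$ almost every minimal network arises in this way.

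\begin{theorem}\label{thm.higher}
For every $k\ge3$ there is $d_0$ such that, for every fixed $d\ge d_0$,
\[N_{k,d}(n)=(1+o(1))\,d^n\,2^{(d-1)^k\binom nk},\]
and almost every solution set has a safe assignment.
\end{theorem}

Together with Allen's theorem, this suggests the same statement for binary constraints. It turns out to be false.

\begin{theorem}\label{thm.binary}
For every sufficiently large fixed $d$,
\begin{equation}\label{eq.binary}
N_{2,d}(n)=(1+o(1))\,2^{(d-1)^2\binom n2}\sum_{t=0}^n\binom nt\binom d3^td^{\,n-t}\,16^{-\binom t2}.
\end{equation}
The sum equals $d^n2^{(1/8+o(1))(\log_2n)^2}$. In almost every solution set, the number of variables without a safe symbol is $(\frac14+o(1))\log_2n$.
\end{theorem}

\begin{remark}\label{rem.all-d}
The lower bound in~\eqref{eq.binary} holds for every $d\ge3$, and implies that almost no solution set of a $2$-network has a safe assignment. Thus the conclusion of Allen's theorem fails over every non-Boolean alphabet. The $t$ exceptional variables in~\eqref{eq.binary} each have three distinguished symbols, and every value of another variable is compatible with at least two of the three.
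\end{remark}

Both theorems rest on a Tur\'an problem in which the three kinds of $k$-set of a mixed hypergraph are replaced by arbitrary lists of relations.

\begin{definition}
A \emph{template} $\mcT$ assigns to each $k$-set $K$ a nonempty list $\mcT_K$ of subsets of $\Sigma^K$, in such a way that every \emph{selection} $(R_K\in\mcT_K)_K$ is a minimal network. Its \emph{entropy} $h(\mcT)$ is the average of $\log_2|\mcT_K|$. A pattern on $K$ is \emph{sure} if it lies in every member of $\mcT_K$, \emph{possible} if it lies in some member, and \emph{forbidden} if it lies in none.
\end{definition}

\begin{theorem}\label{thm.turan}
For every $k\ge2$ and every sufficiently large fixed $d$, all templates on $n$ variables satisfy $h(\mcT)\le(d-1)^k+o(1)$. If $h(\mcT)\ge(d-1)^k-o(1)$, then there is $s\in\Sigma^n$ such that all but $o(n^k)$ of the $k$-patterns agreeing with $s$ somewhere are sure.
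\end{theorem}

As with directed edges, the bound can fail on a positive proportion of the individual $k$-sets.

\begin{example}
Let $k=2$ and divide the variables into tails and heads. Leave pairs of heads unconstrained, and forbid two tails from both being nonzero. Between a tail and a head, let the symbol $0$ of the tail allow everything, and let each other symbol allow an arbitrary nonempty set. This is a template, and its tail--head lists have $(2^d-1)^{d-1}>2^{(d-1)^2}$ members.
\end{example}

Our overall plan, an extremal problem followed by a stability argument, is that of~\cite{IK,DMZ,BDLMZ}. Templates and their entropy are adapted from the multicolour container framework of~\cite{FOU}. In the Boolean case the relevant lists can be written down, whereas here we have no such classification. Instead we show that each of the $k$ coordinate directions in $\Sigma^K$ costs about $d^{k-1}$ bits, and that these costs are paid on disjoint sets of patterns. This determines the structure approximately, and a second argument makes it exact.

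We do not compute $d_0$. It remains open whether Theorems~\ref{thm.higher}, \ref{thm.binary} and~\ref{thm.turan} hold for all $d\ge3$; we expect that they do.

\subsection*{Organization}
Section~\ref{sec.prelims} collects notation and tools. Section~\ref{sec.approx} describes templates of high entropy approximately, and Section~\ref{sec.turan} proves Theorem~\ref{thm.turan}. Section~\ref{sec.count} deduces Theorems~\ref{thm.higher} and~\ref{thm.binary}. Two conditioning arguments are deferred to Appendix~\ref{sec.appendix}.

\section{Preliminaries}\label{sec.prelims}

\begin{notation}
Logarithms are to base $2$, and $k$ is fixed. The symbols $o(\cdot)$, $O(\cdot)$, $\Omega(\cdot)$ and the words \emph{almost all} refer to $n\to\infty$ with $d$ fixed. We write $\od$ for a quantity that tends to $0$ as $d\to\infty$, uniformly in everything else, provided $n$ is large in terms of $d$. The word \emph{most} means all but an $\od$ fraction.

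A \emph{value} is a $1$-pattern $(\ell,y)$, and a \emph{row} is a $(k-1)$-pattern. The \emph{faces} of a $k$-pattern are the $k$ rows it contains. We write $p+p'$ for the union of patterns on disjoint sets of variables. The \emph{line} of a row $p$ towards a variable $\ell$, in a network $R$, is the set $\{y:p+(\ell,y)\in R\}$.

The \emph{density} of $\mcF\subseteq2^Y$ is $|\mcF|/2^{|Y|}$, and its \emph{dual} is $\mcF^*=\{T:Y\setminus T\notin\mcF\}$. The \emph{star} of $y$ is the family of all sets containing $y$. The \emph{trace} of a set $T$ on $Y$ is $T\cap Y$. Closeness of distributions is measured in total variation.
\end{notation}

\subsection{Network fundamentals}
Deleting variables preserves minimal networks and templates. If $R$ is minimal, $q\in R$ and $\ell$ is not a variable of $q$, then the lines of the faces of $q$ towards $\ell$ have a common element.

We call families \emph{cross-intersecting} if any sets chosen one from each have a common element. Two cross-intersecting families lie in each other's duals, so their densities sum to at most $1$. We use two classical results.

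\begin{theorem}[Brace--Daykin~\cite{BD}]\label{thm.bd}
If any three members of $\mcF$ have a common element and $\mcF$ has density greater than $5/16$, then $\mcF$ is contained in a star.
\end{theorem}

\begin{theorem}[Loomis--Whitney~\cite{LW}]\label{thm.lw}
If $A$ is a finite set of $k$-tuples and $A_i$ is its image on deleting coordinate $i$, then $|A|^{k-1}\le\prod_i|A_i|$.
\end{theorem}

In particular, if $Z_1,\dots,Z_k$ contain fractions $z_1,\dots,z_k$ of all rows, then a random ordered $k$-pattern has its $i$th face in $Z_i$ for every $i$ with probability at most $(\prod z_i)^{1/(k-1)}+o(1)$.

\subsection{Deficiency}
Given a template, let $R$ be a uniformly random selection. Form $R^+$ by adding each forbidden pattern independently with probability $\frac12$. For disjoint sets $A,A'$ of patterns, define the \emph{deficiency}
\[D(A)=|A|-H(R^+\cap A),\qquad D(A\mid A')=D(A\cup A')-D(A'),\]
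where $H$ is Shannon entropy. Then $D(A\mid A')$ is nonnegative and increasing in $A'$. Hence $D$ is monotone and superadditive, and each sure pattern contributes at least $1$. The chain rule gives a form of Shearer's inequality: if a random $A\subseteq A_0$ contains each pattern with probability at most $\theta$, then
\begin{equation}\label{eq.shearer}
\EE\,D(A\mid A')\le\theta\,D(A_0\mid A').
\end{equation}
If $x_K$ is the number of forbidden patterns on $K$, then
\[\Delta_K:=d^k-\log|\mcT_K|=x_K+D(\Sigma^K).\]

Let $S(p,\ell)$ be the line of $p$ towards $\ell$ in $R^+$, and let $\mcS(p,\ell)$ be the support of this random set. Put $D(p,\ell;Y)=D(\{p+(\ell,y):y\in Y\})$ and $D(p,\ell)=D(p,\ell;\Sigma)$. If the traces of $\mcS(p,\ell)$ on $Y$ have density $\mu$, then $D(p,\ell;Y)\ge\log(1/\mu)$. Therefore, if the traces of $\mcS(p,\ell)$ and $\mcS(p',\ell)$ on $Y$ are cross-intersecting,
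\begin{equation}\label{eq.two}
D(p,\ell;Y)+D(p',\ell;Y)\ge2.
\end{equation}
Selections on different $k$-sets can be combined freely. So if $q$ is possible, the $k$ families $\mcS(p,\ell)$, with $p$ a face of $q$, are cross-intersecting for every $\ell$ outside $q$.

Finally, suppose a random set $S\subseteq Y$ has entropy $|Y|-D$ and $\mcE\subseteq2^Y$ has density $\mu$. The Gibbs variational inequality gives
\begin{equation}\label{eq.gibbs}
L\cdot\PP(S\in\mcE)\le D+\log(1+2^L\mu)\qquad\text{for all }L>0.
\end{equation}
In particular, $\PP(S\in\mcE)\to0$ if $D$ is bounded and $\mu\to0$. Also $\liminf D\ge1$ if $\PP(S\in\mcE)\to1$ and $\mu\to\frac12$.

\subsection{Sampling and boxes}
The next two lemmas are proved in Appendix~\ref{sec.appendix}. The first plays the role of a container theorem.

\begin{lemma}[Sampling]\label{lem.sampling}
Fix $r\le m$, a finite set $C$ of colours, and a set $\mcP$ of colourings of the $r$-subsets of $[m]$. For infinitely many $n$, let $\mcG_n$ be a nonempty family of colourings of the $r$-subsets of $[n]$. Choose $R\in\mcG_n$ and an $m$-set $W\subseteq[n]$ uniformly, and identify $W$ with $[m]$ in order. Suppose that $R[W]\in\mcP$ with probability $1-o(1)$. Then $(R,W)$ can be coupled with nonempty lists $\mcT_K\subseteq C$, for the $r$-sets $K\subseteq W$, so that:
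\begin{enumerate}[label=(\roman*)]
\item with probability $1-o(1)$, $R[W]$ is a selection from the lists and every selection lies in $\mcP$;
\item the expected average of $\log|\mcT_K|$ is at least $\log|\mcG_n|/\binom nr-o(1)$.
\end{enumerate}
\end{lemma}

The second exploits the fact that a pattern extends to all the other variables at once.

\begin{lemma}[Boxes]\label{lem.boxes}
For every possible pattern $q$ of a template there are sets $Y(q,\ell)\subseteq\Sigma$, called \emph{boxes}, such that the following hold uniformly in $q$ and the template.
\begin{enumerate}[label=(B\arabic*)]
\item For almost all $\ell$, the traces on $Y(q,\ell)$ of the families $\mcS(p,\ell)$, with $p$ a face of $q$, are cross-intersecting.
\item For almost all pairs $\ell,\ell'$, the pattern $r+(\ell,y)+(\ell',y')$ is sure for every $(k-2)$-subpattern $r$ of $q$ and all $y\in Y(q,\ell)$, $y'\in Y(q,\ell')$.
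\end{enumerate}
\end{lemma}

\section{The approximate structure of dense templates}\label{sec.approx}

Call a template \emph{dense} if, for every variable $\ell$, the average of $\Delta_K$ over $K\ni\ell$ is at most $kd^{k-1}$. Throughout this section the template is dense. Consequently, for every $\ell$, at most a $k/d$ fraction of the $k$-patterns using $\ell$ are sure or forbidden. Since parallel lines are disjoint, $D(p,\ell)$ has average at most $k$ over all rows $p$. Likewise $D(p,i)$ has average at most $k$ over rows $p$ using $\ell$ and variables $i$.

\begin{definition}
A \emph{consensus} at $\ell$ is a family $\mcF_\ell\subseteq2^\Sigma$ of density $\frac12+\od$ such that, for most rows $p$, we have $D(p,\ell)\le1+\od$ and $S(p,\ell)$ is $\od$-close to uniform on $\mcF_\ell$. These rows are \emph{typical} for $\ell$.
\end{definition}

\begin{proposition}\label{prop.consensus}
Every variable has a consensus. If $k\ge3$, it can be taken to be a star.
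\end{proposition}

\subsection{A criterion for consensus}
We first show that it suffices to bound the average deficiency of a line by about $1$.

\begin{lemma}\label{lem.criterion}
Suppose $D(p,\ell)$ has average at most $1+\od$ over some set containing most rows. Then the conclusion of Proposition~\ref{prop.consensus} holds at $\ell$.
\end{lemma}
\begin{proof}
Most $k$-patterns $q$ are possible and have all their faces in the given set. Any two faces $p,p'$ of such a $q$ satisfy~\eqref{eq.two} with $Y=\Sigma$. The hypothesis therefore forces $D(p,\ell)+D(p',\ell)\le2+\od$ for most $q$. For these $q$ both supports have density $\frac12+\od$, and both deficiencies are $1+\od$. By Pinsker's inequality each line is $\od$-close to uniform on its support. Moreover each support differs from the dual of the other by a family of density $\od$.

If $k=2$, fix $p'$ for which this holds for most $p$, and take $\mcF_\ell=\mcS(p',\ell)^*$.

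If $k\ge3$, any two faces of $q$ are nearly dual to a third, so all $k$ supports nearly coincide. Their intersection has density $\frac12-\od$, and any three of its members meet. By Theorem~\ref{thm.bd}, all $k$ supports are within density $\od$ of one star. Two independent random rows are joined by $k-1$ steps, each passing between two faces of a uniformly random $k$-pattern. Distinct stars differ in density $\frac12$, so most rows have the same star.
\end{proof}

\subsection{Separating the directions}
We next locate the cost~\eqref{eq.two} on patterns that different directions do not share.

\begin{lemma}[Marking]\label{lem.marking}
One can mark an $\od$ fraction of the rows so that the following holds. Let $P(p,\ell)$ be the set of $y$ for which all faces of $p+(\ell,y)$ other than $p$ are marked. Then, for most pairs $(q,\ell)$,
\begin{equation}\label{eq.marking}
\sum_{p\text{ a face of }q}D\big(p,\ell;P(p,\ell)\big)\ge k-\od.
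\end{equation}
\end{lemma}
\begin{proof}
Put $B=\lceil\log\log d\rceil$ and $\theta=d^{-1/(4k)}$. A box is \emph{small} if it has at most $B$ elements, and \emph{large} otherwise. Let $\pi_\ell(y)$ be the fraction of $k$-patterns $q$ that are possible and have a small box $Y(q,\ell)$ containing $y$. Let $\Pi_\ell=\{y:\pi_\ell(y)\ge d^{-1/2}\}$. Since $\sum_y\pi_\ell(y)\le B$, we have $|\Pi_\ell|\le B\sqrt d$.

Mark a row if it contains a value $(\ell,y)$ with $y\in\Pi_\ell$, or if it is a face of at least $\sqrt B\,n/2$ sure patterns. The average row is a face of at most $kn$ sure patterns, so an $\od$ fraction is marked. Note that $\Pi_\ell\subseteq P(p,\ell)$ for all $p$. We may assume that $q$ is possible and (B1) holds at $\ell$.

\emph{Large boxes.} Patterns $q$ with fewer than $n/\sqrt B$ large boxes account for only an $\od$ fraction of pairs $(q,\ell)$ in this case. Suppose $q$ has more. By (B2), for almost all $\ell$ each row $r+(\ell,y)$ with $r\subseteq q$ and $y\in Y(q,\ell)$ is a face of at least $\sqrt B\,n/2$ sure patterns. Thus $Y(q,\ell)\subseteq P(p,\ell)$ for every face $p$ of $q$, and~\eqref{eq.marking} follows from~\eqref{eq.two}.

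\emph{Small boxes.} Fix $\ell$. Call $y\notin\Pi_\ell$ \emph{rare} for a row $p$ if at most a $\theta$ fraction of the $k$-patterns $q\supset p$ have a small box $Y(q,\ell)$ containing $y$. The fraction of rows for which $y$ is not rare is at most $\pi_\ell(y)/\theta$. By Theorem~\ref{thm.lw}, the probability that some $y\notin\Pi_\ell$ is rare for no face of a random $q$ is at most
\[\sum_{y\notin\Pi_\ell}\big(\pi_\ell(y)/\theta\big)^{k/(k-1)}+o(1)\le B\theta^{-2}d^{-1/(2k-2)}+o(1)=\od.\]
Discard these $q$. If $Y=Y(q,\ell)$ is small, put $Y_0=Y\cap\Pi_\ell$ and let $Y_p$ be the set of elements of $Y$ that are rare for the face $p$. Then $Y=Y_0\cup\bigcup_pY_p$. For other $q$ put $Y_p=\emptyset$.

For fixed $p$ and random $q\supset p$, each symbol lies in $Y_p$ with probability at most $\theta$. Identify symbols with patterns on the line of $p$. By~\eqref{eq.shearer}, $\EE\,D(Y_p\mid\Pi_\ell)\le\theta D(p,\ell)$. Hence, for most $q$, every face satisfies
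\[D(Y_p\mid Y_0)\le D(Y_p\mid\Pi_\ell)\le\sqrt\theta.\]
Let $\mcG_p$ be the family of traces on $Y_0$ of those members of $\mcS(p,\ell)$ that avoid $Y_p$. Conditional on a trace outside $\mcG_p$, the set $S(p,\ell)\cap Y_p$ cannot be empty, which costs at least $2^{-B}$ bits. So the trace lies in $\mcG_p$ with probability at least $1-2^B\sqrt\theta$. As $B2^B\sqrt\theta=\od$,
\[H\big(S(p,\ell)\cap Y_0\big)\le\log|\mcG_p|+\od.\]
By (B1) the $k$ nonempty families $\mcG_p$ are cross-intersecting, because every element of $Y\setminus Y_0$ is avoided at some face. Thus $\sum_p\log|\mcG_p|\le k(|Y_0|-1)$. This gives~\eqref{eq.marking}, since $Y_0\subseteq P(p,\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.consensus}]
We first treat most variables. Given $K$ and $i\in K$, consider the full lines towards $i$ of unmarked rows on $K-i$. Consider also the sets $\{p+(j,y):y\in P(p,j)\}$, for $j\in K-i$ and unmarked $p$ on $K-j$. In a pattern of the second kind, $p$ is the only unmarked face, so all these sets are disjoint. By Lemma~\ref{lem.marking}, those of the second kind have total deficiency at least $(k-1-\od)d^{k-1}$ on average over $K$ and $i$. Since the template is dense,
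\begin{equation}\label{eq.sandwich}
1-\od\le\EE\,D\big(p,i;P(p,i)\big)\le\EE\,D(p,i)\le1+\od,
\end{equation}
where $i$ is random and $p$ is a random unmarked row. For each fixed $i$, the last average is at least $1-\od$ by~\eqref{eq.two}. So Lemma~\ref{lem.criterion} applies to most $i$.

For most $i$, we may further assume that membership in $\mcF_i$ depends only on the trace on a set $P_i$ of size $\od\cdot d$. This is clear for stars. If $k=2$, let $P_i=P(p,i)$, the set of marked symbols of $i$. By~\eqref{eq.sandwich} and Pinsker's inequality, most lines towards $i$ are $\od$-close to a distribution whose density function depends only on the trace on $P_i$. A level set of that function can then replace $\mcF_i$. For the remaining $i$ put $P_i=\emptyset$.

Now fix an arbitrary $\ell$. Choose a random $k$-pattern $q$ using $\ell$ and a random variable $i$. Let $p_0$ be the face of $q$ omitting $\ell$, and let $p$ be a random other face. For most choices, $q$ is possible and $p_0$ is typical for $i$. Then $\mcS(p,i)\setminus\mcF_i^*$ has density $\od$. Since $\EE\,D(p,i)\le k$, inequality~\eqref{eq.gibbs} shows that, for most $(p,i)$, the line $S(p,i)$ lies in $\mcF_i^*$ with probability $1-\od$. Applying~\eqref{eq.gibbs} to its trace on $P_i$ gives $D(p,i;P_i)\ge1-\od$.

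Let $K\ni\ell$, and call a value $(i,y)$ special if $i\ne\ell$ and $y\in P_i$. By the last paragraph, the patterns on $K$ with exactly one special value have deficiency at least $(k-1-\od)d^{k-1}$ on average over $K$. The patterns with no special value split into full lines towards $\ell$. These lines therefore have average deficiency at most $1+\od$, and Lemma~\ref{lem.criterion} applies at $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm.turan}}\label{sec.turan}

We now remove the errors $\od$ altogether.

\begin{proposition}\label{prop.exact}
Let $d$ be sufficiently large. If $\mcT$ is dense and $h(\mcT)\ge(d-1)^k-o(1)$, then there is $s$ such that almost all patterns agreeing with $s$ somewhere are sure.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.turan}]
By averaging, the maximum entropy of a template on $n$ variables is nonincreasing in $n$. Let $h^*\ge(d-1)^k$ be its limit, and suppose $h(\mcT)=h^*-o(1)$. For almost all $\ell$, the average of $\log|\mcT_K|$ over $K\ni\ell$ is at least $h^*-\frac12$. Otherwise, deleting a small positive fraction of the variables would leave entropy $h^*+\Omega(1)$. Since $d^k-(d-1)^k\le kd^{k-1}-1$, deleting the $o(n)$ exceptions leaves a dense template. So the conclusion of Proposition~\ref{prop.exact} holds for $\mcT$. It implies $h(\mcT)\le(d-1)^k+o(1)$. Hence $h^*=(d-1)^k$, and both assertions follow.
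\end{proof}

\subsection{Arity at least three}
Here any entropy gained by departing from the stars costs much more elsewhere.

\begin{proof}[Proof of Proposition~\ref{prop.exact} for $k\ge3$]
Rename symbols so that every consensus is the star of $0$. Put $\Sigma'=\Sigma\setminus\{0\}$, and call a pattern \emph{free} if it contains no $0$. In this proof all rows are free. Define $\lambda$ so that the number of forbidden free patterns on $K$, plus $D((\Sigma')^K)$, has average $\lambda(d-1)^{k-1}$. Then $\EE\,D(p,\ell;\Sigma')\le\lambda$, and at most a $\lambda/(d-1)$ fraction of the free $k$-patterns is forbidden.

Let $\gamma(p,\ell)$ be the entropy of the event $0\in S(p,\ell)$, conditional on $S(p,\ell)\cap\Sigma'$. Let $w_K$ count the patterns on $K$ that have at least two zeros and are not sure. Revealing the free patterns first gives
\begin{equation}\label{eq.budget}
h(\mcT)\le(d-1)^k+(d-1)^{k-1}(k\,\EE\gamma-\lambda)+\EE w_K.
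\end{equation}
Let $1-e(p,\ell)$ be the density of the traces of $\mcS(p,\ell)$ on $\Sigma'$. Then $e(p,\ell)\le D(p,\ell;\Sigma')$, so $\EE e\le\lambda$. Let $u(p,\ell)$ be the density in $2^{\Sigma'}$ of the members of $\mcS(p,\ell)$ that omit $0$.

\begin{claim}\label{claim.w}
$\EE w_K\le\od\,\lambda(d-1)^{k-1}+o(1)$.
\end{claim}
\begin{proof}
Consider a $k$-pattern with free part $r$ and zeros on a set $T$, where $|T|\ge2$. Extend $r$ to a random free $k$-pattern $q$ avoiding $T$. Suppose $q$ is possible and $e(p,\ell)<\frac12$ for all faces $p$ and all $\ell\in T$. Then there is a selection containing $q$ in which, for each $\ell\in T$, the lines of the faces have no common nonzero symbol. Every solution extending $q$ is zero on $T$. As $|T|\ge2$, we have not used the $k$-set of the original pattern, so that pattern is sure. The supposition fails with probability at most $(2k^2+1)\lambda+o(1)$, and each $K$ carries at most $2^k(d-1)^{k-2}$ patterns of this kind.
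\end{proof}

\begin{claim}\label{claim.u}
$\EE u\le\od\,\lambda+o(1)$.
\end{claim}
\begin{proof}
Fix $\ell$ and drop it from the notation. If $p,p',p''$ are distinct faces of a possible free pattern, then
\begin{equation}\label{eq.square}
u(p)\le e(p')\qquad\text{and}\qquad u(p)\le e(p')^2+e(p'')^2.
\end{equation}
The first inequality follows by taking complements. For the second, choose $T\subseteq\Sigma'$ uniformly, split it randomly in two, and let $T',T''$ be the complements of the parts in $\Sigma'$. Then $T\cap T'\cap T''=\emptyset$. So if $T\in\mcS(p)$, either $T'$ contains no trace of $\mcS(p')$ or $T''$ contains no trace of $\mcS(p'')$. Now $T'$ is distributed as the union of two independent uniform sets, so the former event has probability at most $e(p')^2$. The latter is bounded in the same way.

By Proposition~\ref{prop.consensus} there is $\eta=\od$ such that, for every $\ell$, the fraction $\delta$ of rows with $e(p)>\eta$ is at most $\eta^{2k}$. Call these rows \emph{costly}. If $p'$ is not costly, then~\eqref{eq.square} gives $u(p)\le\sqrt\eta\,(e(p')+e(p''))$: use the second inequality when $e(p'')\le\sqrt\eta$, and the first otherwise.

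Consider the rows $p$ for which at least half of the free extensions are possible and have a non-costly face other than $p$. Averaging over extensions shows that they contribute at most $2k\sqrt\eta\,\EE_pe(p)$ to $\EE_pu(p)$. Every other row is of one of two kinds.
\begin{itemize}
\item At least a quarter of its free extensions are forbidden. Such rows form a fraction at most $4\lambda/(d-1)+o(1)$.
\item In at least a quarter of its free extensions, all the other faces are costly. If such rows form a fraction $z$, then Theorem~\ref{thm.lw} gives $z/4\le z^{1/(k-1)}\delta+o(1)$. Since $\delta\le\EE_pe(p)/\eta$,
\[z\le(4\delta)^{1+1/(k-2)}+o(1)\le16\eta\,\EE_pe(p)+o(1).\]
\end{itemize}
Averaging over $\ell$ proves the claim.
\end{proof}

The event $0\in S(p,\ell)$ is certain unless $S(p,\ell)\cap\Sigma'$ itself lies in $\mcS(p,\ell)$. So~\eqref{eq.gibbs} gives $L\gamma(p,\ell)\le D(p,\ell;\Sigma')+2^{L+1}u(p,\ell)$. Letting $L$ grow slowly with $d$, Claim~\ref{claim.u} yields $\EE\gamma\le\od\lambda+o(1)$. Now~\eqref{eq.budget} reads
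\[h(\mcT)\le(d-1)^k-(1-\od)\lambda(d-1)^{k-1}+o(1).\]
For large $d$ this forces $\lambda=o(1)$, and hence $\EE w_K=o(1)$ and $\EE u=o(1)$. A nonzero $u(p,\ell)$ is at least $2^{1-d}$, and $u(p,\ell)=0$ means that $p+(\ell,0)$ is sure. So $s=0$ works.
\end{proof}

\subsection{Arity two}
When $k=2$ the consensus need not be a star, and a single variable can depart from a star at no cost. We therefore need exact accounting.

\begin{proof}[Proof of Proposition~\ref{prop.exact} for $k=2$]
Rows are now values. Call two values \emph{adjacent} if they form a possible pattern, and let $\xi\le2/d$ be the fraction of forbidden patterns. For $K=\{i,\ell\}$, let $G_K$ be the bipartite graph of sure patterns between the values of $i$ and those of $\ell$.

Call $Y$ \emph{frequent} at $\ell$ if $Y(q,\ell)=Y$ for at least a $\delta$ fraction of all $q$, where $\delta\to0$ sufficiently slowly with $n$. Almost all boxes are frequent. By (B1) and (B2), for almost all $K$ each frequent box on either side has a common neighbour in $G_K$. Call a frequent box $Y$ at $\ell$ \emph{main} if, for some typical $u$, the traces of $\mcS(u,\ell)$ on $Y$ have density at most $\frac34$. Let $Q_\ell$ be the union of the main boxes at $\ell$.

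\begin{claim}
For almost all $K=\{i,\ell\}$, the sets $Q_i$ and $Q_\ell$ lie in one component of $G_K$.
\end{claim}
\begin{proof}
Choose adjacent values $u,v$, typical for both $i$ and $\ell$, such that $q=u+v$ satisfies (B1) and (B2) at $i,\ell$. Put $Y_0=Y(q,\ell)$. By~\eqref{eq.two}, $D(u,\ell;Y_0)\ge1-\od$, so $D(u,\ell;\Sigma\setminus Y_0)=\od$. Hence every typical line has an almost uniform trace on $\Sigma\setminus Y_0$. It follows that every main box at $\ell$ meets $Y_0$. The same holds at $i$, and $Y(q,i)\times Y(q,\ell)\subseteq G_K$.
\end{proof}

We call this the \emph{main component}. Put $z_K=1$ if it contains a cycle or if some vertex outside it has degree at least $3$, and $z_K=0$ otherwise. Define
\[c(v,\ell)=D(v,\ell;Q_\ell)-1,\qquad
\omega(v,\ell)=\begin{cases}\min\{c(v,\ell),\,c(v,\ell)/2\}&\text{if }D(v,\ell)<2,\\0&\text{otherwise.}\end{cases}\]

\begin{claim}\label{claim.local}
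For almost all $K=\{i,\ell\}$,
\[\Delta_K\ge2d-1+x_K+\tfrac12z_K+\sum_{y\in\Sigma}\omega\big((i,y),\ell\big)+\sum_{y\in\Sigma}\omega\big((\ell,y),i\big).\]
\end{claim}
\begin{proof}
Call a vertex \emph{inner} if it is in the main component, and \emph{outer} otherwise. For a vertex $v$, let $D_v$ be the deficiency of its line in $K$, and let $D'_v$ be the deficiency of the part of that line at inner vertices. Split $\Sigma^K$ into blocks according to which ends are inner.

The inner--inner block has deficiency at least $\frac12\sum_{v\text{ inner}}D'_v$, as we see by averaging the bounds from its two directions. The two mixed blocks together have deficiency at least $\sum_{v\text{ outer}}D'_v$. Conditional on them, the outer--outer block has deficiency at least $\frac12\sum_{v\text{ outer}}(D_v-D'_v)$. If the main component has $a$ edges and there are $b$ outer vertices, then
\[D(\Sigma^K)\ge a+b+\sum_{v\text{ inner}}\frac{D'_v-\deg v}2+\sum_{v\text{ outer}}\Big(\frac{D'_v+D_v}2-1\Big).\]
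By connectivity $a+b\ge2d-1$, and $a+b\ge2d$ if the main component has a cycle. By the previous claim, $D'_v\ge c+1$ for the corresponding $c$. An inner term is nonnegative. If $D_v<2$ then $\deg v\le1$, so it is also at least $c/2$. An outer term is at least $c$. It is nonnegative if $D_v\ge2$, and at least $\frac12$ if $\deg v\ge3$. The claim follows.
\end{proof}

\begin{claim}\label{claim.global}
For almost all $\ell$, we have $\EE_v\,\omega(v,\ell)\ge-2\xi-o(1)$.
\end{claim}
\begin{proof}
Call $u,v$ \emph{linked} if they are adjacent and their box at $\ell$ is frequent and satisfies (B1). For almost all $\ell$, all but a $\xi+o(1)$ fraction of pairs are linked.

Suppose $u,v$ are linked, $u$ is typical and $D(v,\ell)<2$. The traces of $\mcS(v,\ell)$ on their box have density greater than $\frac14$, so the box is main. By~\eqref{eq.two},
\begin{equation}\label{eq.cancel}
c(u,\ell)+c(v,\ell)\ge0.
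\end{equation}
In particular no two typical values with $\omega<0$ are linked, so only an $\od$ fraction of all values have $\omega<0$.

The values that are linked to fewer than half of all values form a fraction at most $2\xi+o(1)$, and each has $\omega\ge-1$. Let $-\tau$ be the minimum of $\omega$ over the other values. We are done unless $\tau>0$. In that case, applying~\eqref{eq.cancel} to a minimizer shows that at least a $\frac12-\od$ fraction of the values have $\omega\ge\tau/2$. For large $d$ this outweighs the remaining negative terms, which contribute at least $-\od\tau$.
\end{proof}

By hypothesis $\EE\Delta_K\le2d-1+o(1)$, and $\EE x_K=\xi d^2$. Claims~\ref{claim.local} and~\ref{claim.global} give
\[\xi(d^2-4d)+\tfrac12\EE z_K\le o(1).\]
Hence $\xi=o(1)$, and $z_K=0$ for almost all $K$.

Suppose $u$ is typical for $i$ and $\ell$, and the boxes of $u+v$ at $i$ and $\ell$ are frequent, satisfy (B1) and (B2), and both have at least two elements. If one has exactly two, then it is main, since the empty trace does not occur. The main component then contains a $4$-cycle. Otherwise $G_K$ contains $K_{3,3}$. In both cases $z_K=1$.

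Let $\rho(u,v)$ be the fraction of $\ell$ for which $u$ is typical and $|Y(u+v,\ell)|\ge2$. We have shown that $\EE\rho^2=o(1)$, so $\EE\rho=o(1)$. Thus for almost all $(u,v,\ell)$ with $u$ typical, the box is a singleton $\{y\}$. By (B1), both $u+(\ell,y)$ and $v+(\ell,y)$ are then sure. A typical $u$ has at most one sure symbol at $\ell$, as $D(u,\ell)<2$. Fixing a suitable $u$ for each $\ell$, we find for almost all $\ell$ a symbol $s_\ell$ that forms a sure pattern with almost every value.
\end{proof}

\section{Counting solution sets}\label{sec.count}

Fix a sufficiently large $d$, and write $N(n)=N_{k,d}(n)$ and $M(n)=(d-1)^k\binom nk$. Relative to $s\in\Sigma^n$, a pattern is \emph{free} if it disagrees with $s$ everywhere. A \emph{defect} of a network $R$ is a $k$-pattern that is neither free nor in $R$. Given a map $\chi$ from free rows to subsets of $\Sigma$, a free $k$-pattern is a \emph{conflict} if the sets at its faces have empty intersection.

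\subsection{Approximate structure}
Call $R$ \emph{$\eps$-nice} with respect to $s$ if the following hold:
\begin{enumerate}[label=(N\arabic*)]
\item $R$ has at most $\eps n^k$ defects;
\item no free pattern on at least $\eps n$ variables has all its $k$-subpatterns in $R$;
\item every $\chi$ with at least $\eps n^k$ conflicts has a conflict in $R$.
\end{enumerate}

\begin{proposition}\label{prop.nice}
For every $\eps>0$, all but $2^{M(n)-\Omega(n^k)}$ minimal networks are $\eps$-nice with respect to some $s$.
\end{proposition}
\begin{proof}
Let $\phi(R)$ be the average over $\ell$ of the minimum over $y$ of the fraction of $k$-patterns containing $(\ell,y)$ that are missing from $R$. Up to constant factors, $\phi(R)n^k$ is the minimum number of defects over all $s$.

Suppose that, for some $\eps_0>0$ and infinitely many $n$, at least $2^{M(n)-o(n^k)}$ minimal networks have $\phi\ge\eps_0$. Apply Lemma~\ref{lem.sampling} to them, with $\mcP$ the minimal networks on $m$ variables. With probability $1-o(1)$ the lists form a template, and their expected entropy is at least $(d-1)^k-o(1)$. By both parts of Theorem~\ref{thm.turan}, $\phi(R[W])\to0$ in probability as $n\to\infty$ and then $m\to\infty$. But $\phi(R[W])-\phi(R)\to0$ in probability by Chebyshev's inequality, a contradiction.

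So we may assume that $\phi(R)<\eps_0$. There are then at most $2^{O(\eps_0\log(1/\eps_0))n^k}$ choices for $s$ and the defects. A uniformly random set of free $k$-patterns violates (N2) or (N3) with probability at most $2^{-c(\eps)n^k}$, by a union bound over $2^{O(n^{k-1})}$ events. It remains to take $\eps_0$ small.
\end{proof}

Both proofs below finish by deleting atypical variables, in the manner of Kleitman and Rothschild~\cite{KR}. We write $\eps'$ for quantities that tend to $0$ with $\eps$.

\subsection{Arity at least three}
Let $k\ge3$. We need one lemma about a single variable, and one about sparse sets of defects.

\begin{lemma}\label{lem.link}
Fix $s$. For every $\delta>0$ there are $c,\eps>0$ such that the following holds for large $n$. Among the maps $\chi$ on $n-1$ variables with fewer than $\eps n^k$ conflicts, all but $2^{M(n)-M(n-1)-cn^{k-1}}$ have a symbol that is missing from at most $\delta n^{k-1}$ of the sets $\chi(p)$.
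\end{lemma}
\begin{proof}
Suppose not, and take counterexamples with $c,\eps\to0$. Note that $M(n)-M(n-1)$ is $d-1$ times the number of free rows. View the exceptional maps as colourings of $(k-1)$-sets, and apply Lemma~\ref{lem.sampling} with $\mcP$ the maps without conflicts.

We obtain a family $\mcS(p)$ of options for each free row on $W$, and the expected average of $\log|\mcS(p)|$ is at least $d-1-o(1)$. With probability $1-o(1)$, the families at the faces of each free $k$-pattern on $W$ are cross-intersecting, so their logarithmic sizes average at most $d-1$. There are boundedly many possible lists, so equality holds throughout with probability $1-o(1)$. The families at the faces are then pairwise dual, hence equal, and hence a star by Theorem~\ref{thm.bd}. So all the sets $\chi(p)$ on $W$ share a symbol. For large $m$ this is a contradiction, since every symbol is missing from a positive fraction of the sets.
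\end{proof}

\begin{lemma}[Cleaning]\label{lem.clean}
There is $\eps_1>0$ such that, for each $s$, only $o(2^{M(n)})$ minimal networks have at least one defect while having every variable in at most $\eps_1n^{k-1}$ defects.
\end{lemma}
\begin{proof}
Take $s=0$ and put $\eta=2^{-k}/10$. The \emph{extensions} of a free pattern $r$ on fewer than $k$ variables are the free $k$-patterns containing it. Call $r$ \emph{dead} if less than an $\eta$ fraction of them lie in $R$. Write a defect as $(r,T)$, where $r$ is its free part and $T$ is its set of zeros. The \emph{record} of $R$ consists of its dead patterns and its defects. We count records, and for each one bound the probability that a uniformly random set of free $k$-patterns gives a minimal network with that record.

\emph{Dead patterns.} Let $U$ be the set of all extensions of dead patterns. A $k$-pattern has at most $2^k$ subpatterns, so at most $|U|/10$ members of $U$ lie in $R$. This has probability at most $2^{-|U|/2}$. There are at most $2^k|U|/n$ dead patterns, and at most $2^k|U|/(d-1)$ potential defects with a dead free part. For large $d$, this part of the record is therefore described by $|U|/10$ bits once $|U|$ is given.

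\emph{Other defects.} Let $\mcD_T$ be the set of $r$ that are not dead and for which $(r,T)$ is a defect. Put $m_T=|\mcD_T|n^{|T|}$. Among the $T$ with $m_T>0$, greedily choose disjoint sets $T_1,T_2,\dots$ in decreasing order of $m_T$. Put $m_j=m_{T_j}\ge n$ and $\sigma=\sum_jm_j^{1-1/k}$.

We claim that the record has probability at most $2^{-c\sigma}$, where $c=c(k,d)>0$. Divide the $T_j$ into $O(1)$ groups, each covering at most $\eta n/(4k)$ variables. Take the group contributing most to $\sigma$, and keep each of its members with probability $\frac12$. Let $X$ be the union of the kept sets, and define $m'_j$ like $m_j$ using only those $r$ that avoid $X$. If $T_j$ is kept, each $r\in\mcD_{T_j}$ avoids $X$ with probability at least $2^{-k}$. So we can fix $X$, depending only on the record, with $\sum_{j\text{ kept}}(m'_j)^{1-1/k}=\Omega(\sigma)$.

Expose the free $k$-patterns that avoid $X$. If the record is correct, then for each kept $j$ there are $\Omega(m'_j)$ exposed patterns $q\in R$ extending members of $\mcD_{T_j}$. By Theorem~\ref{thm.lw} they have $\Omega((m'_j)^{1-1/k})$ distinct faces. A solution extending such a $q$ cannot vanish on $T_j$. So for each of these faces $p$, some free pattern $p+(\ell,y)$ with $\ell\in T_j$ must lie in $R$. These requirements concern disjoint sets of unexposed patterns, and each fails with probability at least $2^{-kd}$. The claim follows.

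To describe this part of the record, first list the $T_j$ and $m_j$, using $O(\log n)$ bits each. Every $T$ with $m_T>0$ meets some $T_j$ with $m_j\ge m_T$. The number of defects charged to $j$ in this way is at most
\[\delta_jn^{k-1}:=\min\{k^2m_j/n,\ k\eps_1n^{k-1}\}.\]
They are chosen from $O(n^{k-1})$ candidates, which takes
\[O\big(\delta_j\log(1/\delta_j)\big)n^{k-1}=O\big(\delta_j^{1/k}\log(1/\delta_j)\big)m_j^{1-1/k}\]
bits. If $\eps_1$ is small, the total is at most $c\sigma/4$.

Each record has probability at most $2^{-|U|/4-c\sigma/2}$, the geometric mean of our two bounds. If there is a defect, then $|U|+\sigma\ge\sqrt n$. Summing over the possible values of $|U|$ and $\lceil\sigma\rceil$ gives $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.higher}]
For each $s$ there are $2^{M(n)}$ networks without defects. They are minimal, and $s$ is safe for them. Two different choices of $s$ share at most $2^{M(n)-\Omega(n^{k-1})}$ such networks. So at least $(1-o(1))d^n2^{M(n)}$ solution sets have a safe assignment, and it remains to prove the upper bound.

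Choose constants $\eps\ll\delta\ll\eps_1$, and let $R$ be minimal and $\eps$-nice with respect to $s$. Call $\ell$ \emph{tame} if, for some choice of the single symbol $s_\ell$, it lies in at most $\eps_1n^{k-1}/2$ defects. Suppose all variables are tame. By (N1), at most $2k\eps n/\eps_1$ of them need a new symbol. After making all these changes, every variable lies in at most $\eps_1n^{k-1}$ defects. By Lemma~\ref{lem.clean} there are at most $(1+o(1))d^n2^{M(n)}$ such networks.

Now suppose $\ell$ is not tame. Specify $\ell$, $s$ and the network on the other variables, in at most $nd^nN(n-1)$ ways. Let $Z$ be the set of pairs $(y,r)$ such that $r$ is a free pattern on at most $k-2$ other variables and $r+(\ell,y)$ extends to a solution. Specifying $Z$ takes $O(n^{k-2})$ bits. If $(y,r)\notin Z$, no pattern containing $r+(\ell,y)$ lies in $R$. If $(y,r)\in Z$, then by (N2) all but an $O(\eps)$ fraction of the $k$-patterns formed from $r+(\ell,y)$ by adding values of $s$ lie in $R$. So $\eps'n^{k-1}$ bits determine all patterns using $\ell$ that agree with $s$ at some other variable.

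What remains is the map $\chi$ sending each free row avoiding $\ell$ to its line towards $\ell$. Set $\chi=\Sigma$ on rows using $\ell$. By minimality no conflict lies in $R$, so by (N3) there are fewer than $\eps n^k$ conflicts. Apart from the exceptions counted in Lemma~\ref{lem.link}, some symbol $y_0$ is missing from at most $\delta n^{k-1}$ lines. Since the choice $s_\ell=y_0$ does not make $\ell$ tame, at least $\eps_1n^{k-1}/4$ defects come from pairs outside $Z$. Hence there are $y$ and $j\le k-2$ such that $(y,r)\notin Z$ for $\Omega(\eps_1n^j)$ free $j$-patterns $r$. Then $Z$ determines $\Omega(\eps_1n^{k-1})$ lines that omit $y$. In particular $y\ne y_0$, and the number of such maps $\chi$ is at most
\[2^{M(n)-M(n-1)+O(\delta\log(1/\delta))n^{k-1}-\Omega(\eps_1)n^{k-1}}.\]

So at most $N(n-1)2^{M(n)-M(n-1)-\Omega(n^{k-1})}$ nice networks have a variable that is not tame. With Proposition~\ref{prop.nice}, the ratio $a_n=N(n)/(d^n2^{M(n)})$ satisfies $a_n\le1+o(1)+o(1)a_{n-1}$. Hence $a_n\le1+o(1)$.
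\end{proof}

\subsection{Arity two}
Let $k=2$. A maximal intersecting family $\mcF\subseteq2^\Sigma$ is closed upwards and contains exactly one set from each complementary pair. Its \emph{core} is the set of symbols on which membership depends. Equivalently, $y$ is in the core if $T\cap T'=\{y\}$ for some $T,T'\in\mcF$. Cores of size $1$ give the $d$ stars, and there are no cores of size $2$. Cores of size $3$ give the $\binom d3$ \emph{majority} families, consisting of the sets that contain at least two core symbols.

\begin{definition}
A \emph{type} is a sequence $(\mcF_1,\dots,\mcF_n)$ of maximal intersecting families. A network has this type if every line towards $\ell$ lies in $\mcF_\ell$, for each $\ell$, and every pattern made of two core values is present.
\end{definition}

Such a network is minimal: to extend $u+v$, choose at each other variable a core symbol common to the lines of $u$ and $v$. If the cores at $i$ and $\ell$ have sizes $b_i$ and $b_\ell$, the logarithm of the number of choices on $\{i,\ell\}$ is
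\[(d-b_i)(d-b_\ell)+(d-b_i)(b_\ell-1)+(d-b_\ell)(b_i-1)=(d-1)^2-(b_i-1)(b_\ell-1).\]
So the number of networks of a given type is $2^{M(n)}$ times its \emph{weight} $\prod_{i<\ell}2^{-(b_i-1)(b_\ell-1)}$. Let $Z_n$ be the total weight of all types. The sum in~\eqref{eq.binary} is the total weight of the types that use only stars and majorities.

\begin{lemma}\label{lem.types}
For every $d\ge3$ we have $Z_n=d^n2^{(1/8+o(1))\log^2n}$. All but an $o(1)$ fraction of the weight comes from types with $(\frac14+o(1))\log n$ majorities and stars elsewhere. Moreover $N(n)\ge(1-o(1))Z_n2^{M(n)}$.
\end{lemma}
\begin{proof}
The types with $t$ non-stars have total weight at most $d^n2^{t\log n-2t^2+O(t)}$. For $2\le t\le\log n$, those with $t$ majorities and no other non-stars have total weight $d^n2^{t\log n-2t^2+O(t\log t)}$. This gives the estimate for $Z_n$, and concentration at $t=(\frac14+o(1))\log n$.

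If a type has a core of size at least $4$, replace the first such family by a fixed majority. This multiplies the weight by at least $4^{t-1}$, and the map is $O(t)$-to-one. So these types are negligible.

Finally, take a type with at least $n/2$ stars and a uniformly random network of that type. With probability $1-o(1)$, every member of every $\mcF_\ell$ occurs as a line towards $\ell$. The network then has no other type, which gives the lower bound.
\end{proof}

A solution set with a given safe assignment is determined by the free values that occur in no solution, together with a graph on the other free values. So the number of solution sets with a safe assignment is at most
\[d^n\sum_{j\ge0}(dn)^j\,2^{M(n)-j(n-1)/2}+1=(1+o(1))d^n2^{M(n)}.\]
With Lemma~\ref{lem.types}, this proves Remark~\ref{rem.all-d}.

\begin{proof}[Proof of Theorem~\ref{thm.binary}]
Put $\delta=4^{-d}$, take $\eps$ small, and let $R$ be minimal and $\eps$-nice with respect to $s$. By (N3), any two sets of at least $3\sqrt\eps\,n$ free values are joined by a pattern of $R$. To see this, pass to disjoint halves, and let $\chi$ be $\{0\}$ on one, $\{1\}$ on the other and $\Sigma$ elsewhere. It follows that, for each $\ell$, the sets occurring as the line towards $\ell$ of at least $3\sqrt\eps\,n$ free values form an intersecting family. Extend it to a maximal one, $\mcF_\ell$.

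Call $\{i,\ell\}$ \emph{tame} if every $(T,T')\in\mcF_i\times\mcF_\ell$ is the pair of lines towards $i$ and $\ell$ of at least $\delta n$ free values. We check that if all pairs are tame, then $R$ has type $(\mcF_1,\dots,\mcF_n)$.
\begin{itemize}
\item Suppose the line $T$ of $(i,y)$ towards $\ell$ is not in $\mcF_\ell$. Some value $v$ has the pair of lines $(\Sigma,\Sigma\setminus T)$. Then $v+(i,y)$ lies in $R$ but does not extend to $\ell$, a contradiction.
\item Let $y$ and $y'$ be core symbols at $i$ and $\ell$. There is $u+v\in R$ such that the lines of $u$ and $v$ meet in exactly $\{y\}$ at $i$ and exactly $\{y'\}$ at $\ell$. A solution extending $u+v$ shows that $(i,y)+(\ell,y')\in R$.
\end{itemize}
These networks number at most $Z_n2^{M(n)}$.

Now suppose $\{i,\ell\}$ is not tame. Specify this pair and the network $R'$ on the other variables, in at most $n^2N(n-2)$ ways. By (N2), $s$ differs from the lexicographically first solution of $R'$ in at most $\eps n+2$ places, so $s$ takes $\eps'n$ bits. Again by (N2), each value of $i$ or $\ell$ either lies in no pattern of $R$, or is compatible with all but $\eps n+1$ values of $s$. These patterns take another $\eps'n$ bits.

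It remains to give $R_{\{i,\ell\}}$, the families $\mcF_i,\mcF_\ell$, and the pairs of lines of the $(d-1)(n-2)$ free values. All but $\eps'n$ of these pairs lie in $\mcF_i\times\mcF_\ell$, which has $4^{d-1}$ elements. Some element is used fewer than $\delta n$ times, which is less than half its expected frequency under uniform choice. By Chernoff's inequality there are at most $2^{2(d-1)^2n-cn+\eps'n}$ possibilities, where $c=c(d)>0$.

Since $M(n)-M(n-2)=2(d-1)^2n-O(1)$ and $Z_n\ge Z_{n-2}\ge1$, the ratio $a_n=N(n)/(Z_n2^{M(n)})$ satisfies $a_n\le1+o(1)+o(1)a_{n-2}$. Hence $a_n\le1+o(1)$, and Lemma~\ref{lem.types} gives~\eqref{eq.binary}.

It follows that almost every minimal network has a type with $(\frac14+o(1))\log n$ majorities and stars elsewhere, and uses every member of every $\mcF_\ell$ as a line. The center of a star is safe. A safe symbol must lie in all these lines, so a majority variable has none.
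\end{proof}

\appendix
\section{Conditioning arguments}\label{sec.appendix}

Both proofs use the principle that conditioning on a few random coordinates makes most of the others nearly independent. It is known as pinning, or correlation rounding; see~\cite{AMon,RT}.

\begin{proof}[Proof of Lemma~\ref{lem.sampling}]
For disjoint random sets $K$ and $A$ of sizes $r$ and $t$, let $f(t)$ be the average entropy of the colour $R_K$, conditional on the colours of all other $r$-subsets of $K\cup A$. The function $f$ is nonincreasing and bounded, so $f(t)-f(t+m)=o(1)$ for some $t\le\sqrt n$. Choose a random $t$-set $A$ disjoint from $W$. For $K\subseteq W$, let $\mu_K$ be the conditional distribution of $R_K$ just described.

Condition on the colours of the $r$-subsets of $W\cup A$ that meet $A$; these determine every $\mu_K$. By the chain rule, the expected relative entropy of the conditional law of $R[W]$ with respect to $\prod_K\mu_K$ is at most $\binom mr(f(t)-f(t+m))=o(1)$. By Pinsker's inequality, a sample from $\prod_K\mu_K$ lies in $\mcP$ with probability $1-o(1)$.

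Let $\mcT_K$ consist of the colours of $\mu_K$-probability at least $\delta$, where $\delta\to0$ sufficiently slowly. Every selection has product probability at least $\delta^{\binom mr}$, and $\PP(R_K\notin\mcT_K)\le|C|\delta$. This gives (i). For (ii), note that $H(\mu_K)\le\log|\mcT_K|+o(1)$. Revealing first all the $r$-sets that meet $A$ gives
\[\log|\mcG_n|=H(R)\le tn^{r-1}\log|C|+\binom nrf(t).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.boxes}]
Let $K$ be the set of variables of $q$. Fix a member of $\mcT_K$ containing $q$, select uniformly and independently on all other $k$-sets, and let $x$ be a solution extending $q$. We record three facts.

First, the average of $H(x_\ell\mid x_A)$ over variables $\ell$ and $t$-sets $A$ is bounded and nonincreasing in $t$. So there is a set $A$ of at most $\sqrt n$ variables for which the mutual information $I(x_\ell;x_{\ell'}\mid x_A)$ is $o(1)$ on average over $\ell,\ell'$.

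Second, the tuples $V_\ell=(R_{K-i+\ell})_{i\in K}$ are independent. Hence $\sum_\ell I(V_\ell;x_A)\le H(x_A)=o(n)$.

Third, with probability $1-o(1)$, only $O(n)$ of the $k$-patterns $r+(\ell,x_\ell)+(\ell',x_{\ell'})$ with $r\subseteq q$ and $\ell,\ell'\notin K$ fail to be sure. Indeed, for a fixed assignment these patterns lie on distinct $k$-sets, and each one that is not sure is selected with probability at most $1-2^{-d^k}$. Now take a union bound over the $d^n$ assignments.

We can therefore condition on an outcome of $x_A$ so that the following hold. Almost every $V_\ell$ is $o(1)$-close to uniform. For almost all $\ell,\ell'$, the symbols $x_\ell,x_{\ell'}$ are $o(1)$-close to independent, and they form a sure pattern with every $r$ with probability $1-o(1)$. Let $Y(q,\ell)$ be the set of symbols that $x_\ell$ takes with conditional probability at least $\delta$, where $\delta\to0$ sufficiently slowly.

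For almost all $\ell$, every outcome of $V_\ell$ occurs together with $x_\ell\in Y(q,\ell)$. Since $x_\ell$ lies in the lines of all faces of $q$, and passing to $R^+$ only enlarges lines, (B1) follows. For almost all $\ell,\ell'$, every element of $Y(q,\ell)\times Y(q,\ell')$ has conditional probability at least $\delta^2/2$, and (B2) follows.
\end{proof}

\end{document}
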